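\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ER}{Erd\H{o}s--R\'enyi }

\begin{document}

\title{A central limit theorem for the giant component\\ of finite transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the size of the giant component of supercritical bond percolation is asymptotically normal on all vertex-transitive graphs with $n$ vertices and degree at most $n^{1/2-\eps}$ that are not almost one-dimensional, and on transitive graphs of any degree under a mild isoperimetric condition. The exponent $1/2$ cannot be improved. The main step bounds the second largest component by $n^{o(1)}$ times the degree. It starts from the change of measure that underlies R\'ath's formula for \ER component sizes.
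\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite, connected, simple, vertex-transitive graph with $n$ vertices and degree $d$. Attach an independent Poisson clock of rate $1/d$ to each edge, and call an edge open at time $t$ if its clock has rung by then. At time $t$ this is bond percolation with $p=1-e^{-t/d}$. On the complete graph it is the \ER graph; see \cite{Bol} for background.

We write $\C_t(A)$ for the set of vertices joined to $A\subseteq V$ by open paths at time $t$, and $\C_t^U(A)$ for the same set in the graph with the vertices of $U$ deleted. The largest and second largest clusters at time $t$ are $\K_1$ and $\K_2$. For disjoint $A,B\subseteq V$, let $w(A,B)$ be the number of edges between $A$ and $B$, divided by $d$. Closing the edges between $S$ and $U$ gives the change of measure
\begin{equation}\label{com}
\PP[\,\C_t(A)=S\,]=\PP[\,\C^U_t(A)=S\,]\,e^{-t\,w(S,U)},\qquad A\subseteq S\subseteq V\setminus U .
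\end{equation}
On the complete graph $w(S,U)$ depends only on $|S|$ and $|U|$. R\'ath \cite{Rath} uses this to sum \eqref{com} into an exact formula, from which he derives the central limit theorem (CLT) of \cite{Ste,Pit} for the giant component. We ask on which graphs this CLT holds when no such formula is available.

Fix $\eps\in(0,1/2)$ and let $\eps<t\le 1/\eps$. We consider two classes of graphs, each with a unit of volume $v$. Here $\partial S$ is the edge boundary of $S$.
\begin{enumerate}[(G1)]
\item $d\le n^{1/2-\eps}$ and $d\cdot\operatorname{diam}(G)\le n\exp(-\log^\eps n)$. In this case put $v=d$.
\item $|\partial S|\ge \eps d\min\{|S|^\eps,\exp(\log^\eps n)\}$ whenever $|S|\le n/2$. In this case put $v=1$.
\end{enumerate}
Throughout, $c$ and $C$ are positive constants that depend only on $\eps$ and may change from line to line, and $n$ is assumed to be large in terms of $\eps$. We write $d_W$ for the Wasserstein distance and $\mathcal N$ for a standard normal variable.

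Our main result is the following.

\begin{theorem}\label{thm_clt}
Suppose that $G$ satisfies (G1) or (G2), and that
\begin{equation}\label{super}
\PP\big[\,|\C_{t-\eps}(x)|\ge\sqrt n\,\big]\ge\eps .
\end{equation}
Then $\Var|\K_1|\ge cn$ and
\[
d_W\left(\frac{|\K_1|-\EE|\K_1|}{\sqrt{\Var|\K_1|}},\ \mathcal N\right)\le \frac{v}{\sqrt n}\,\exp\big((\log\log n)^C\big).
\]
In particular, for fixed $\eps$ the size of the giant component is asymptotically normal along every sequence of such graphs.
\end{theorem}

Theorem \ref{thm_clt} is proved in Section \ref{sec_clt}.

\begin{remark}
\begin{enumerate}[(i)]
\item Condition \eqref{super} expresses supercriticality. It holds, with $\eps=\delta^2$, if at time $t-\delta$ there is a cluster of size $\delta n$ with probability at least $\delta$. For bounded degree, $t\le1/\eps$ means that $p$ is bounded away from $1$, and (G1) asks only that the diameter be slightly sublinear. Class (G2) contains the complete graphs and all transitive expanders, of any degree.
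\item Beyond the complete graph, the CLT is known for boxes of $\mathbb Z^k$ \cite{Pen}, for the configuration model \cite{BR}, and for block models and inhomogeneous random graphs \cite{Cla,MS}. These proofs use the geometry of the lattice or the randomness of the graph. We know of no earlier CLT for general transitive graphs, even for expanders of bounded degree.
\item We do not identify the mean and the variance, which depend on the graph. We also do not cover almost one-dimensional graphs, such as a two-dimensional torus one of whose sides is polylogarithmic in $n$.
\end{enumerate}
\end{remark}

The bound on the degree in (G1) has the right exponent.

\begin{prop}\label{prop_sharp}
For every $\delta>0$ there is a sequence of transitive graphs with $d\le n^{1/2+\delta}$ and diameter $O(\log n)$, and a bounded sequence of times satisfying \eqref{super} for a fixed $\eps$, such that $(a_n-|\K_1|)/b_n$ converges in law to the Poisson distribution of mean $1$ for suitable constants $a_n,b_n$.
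\end{prop}

The example is given in Section \ref{sec_sharp}. Most of the work behind Theorem \ref{thm_clt} goes into the following description of the supercritical phase, proved in Section \ref{sec_second}.

\begin{theorem}\label{thm_second}
There is $C_0=C_0(\eps)$ with the following property. Suppose that $G$ satisfies (G1) or (G2), put $M=v\exp((\log\log n)^{C_0})$, and assume that $\PP[\,|\C_{t-\eps}(x)|\ge M\,]\ge\eps$. Then
\[
\PP\big[\,|\K_1|\ge \eps n/2\ \text{ and }\ |\K_2|<M\,\big]\ge 1-e^{-\log^2 n}.
\]
\end{theorem}

\begin{remark}
Easo and Hutchcroft \cite{EH} proved that $|\K_2|=o(n)$ in the supercritical phase on all finite transitive graphs outside an explicit family of dense ones. Easo \cite{Eas} proved sharpness and locality of the threshold for bounded degree. A CLT needs $|\K_2|$ to be smaller than the fluctuations of $|\K_1|$, which is a much stronger requirement than uniqueness. On infinite transitive graphs, the tail of finite supercritical clusters was determined by Diskin, Easo, Radhakrishnan, Sudakov and Tassion \cite{DERST}. Theorem \ref{thm_second} is a finite counterpart of their result. It is less precise, but it is uniform in the degree, and it produces the giant component from a hypothesis at scale $M$.
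\end{remark}

Our tool for Theorem \ref{thm_second} is an inequality that improves itself. For $B\subseteq V$ put
\[
u_t(B,m)=\max_{x\in V}\ \PP\big[\,|\C_t(x)|\ge m,\ \C_t(x)\cap B=\emptyset\,\big].
\]
Call $J:E\to[0,1/d]$ \emph{$v$-spread} if the sum of $J$ over the edges at any vertex is at most $1/v$, and let
\[
\Phi_v(k)=\min_{k\le|S|\le n-k}\ \max_{J\ v\text{-spread}}\ \sum_{e\in\partial S}J(e).
\]
We write $A\nleftrightarrow_t B$ for the event $\C_t(A)\cap B=\emptyset$.

\begin{prop}\label{prop_square}
There is $c_0=c_0(\eps)>0$ with the following property. Let $t\in[1/2,1/\eps]$, $\eta\in(0,1]$, $m\ge v\ge 1$, $L\ge1/c_0$ and $|B|\ge k$. Suppose that
\begin{equation}\label{hyp}
\min_x\PP[\,|\C_t(x)|\ge m\,]\ge\eps,\qquad u_t(B,m)\le e^{-L},\qquad \Phi_v(k)\ge L^2m/v .
\end{equation}
Then
\begin{align}
\PP[\,A\nleftrightarrow_{t+3\eta}B\,]&\le\exp(-c_0\eta^3L^2)&&\text{whenever }|A|\ge k,\label{sets}\\
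u_r(B,k)&\le\exp(-c_0\eta^4L^2)&&\text{whenever }t+4\eta\le r\le 1/\eps.\label{clusters}
\end{align}
\end{prop}

The proof is in Section \ref{sec_square}.

\begin{remark}
Proposition \ref{prop_square} turns the exponent $L$ into $L^2$. We spend this gain on deleting half of the points of $B$, and we repeat until $B$ is an arbitrary set of moderate size. This thinning takes the place of the point at infinity, which a finite graph lacks.

Several ideas are borrowed. We count the edges between a set and the cluster of $B$ in its complement, look for places that are likely to be joined to either side, and then pass from sets to clusters. This plan is in the spirit of \cite{DERST,Hut}. Sprinkling goes back to \cite{AKS}, and its use on the closed boundary of an explored set to \cite{GM}.
\end{remark}

\section{Proof of Proposition \ref{prop_square}}\label{sec_square}

We use the following Markov property without further comment. Given $\C_t(A)=S$, the clocks of the edges not touching $S$, and all clocks after time $t$, have their original law. Summing \eqref{com} over $S$ gives
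\begin{equation}\label{mgf}
\PP[\,A\nleftrightarrow_t B\,]=\EE\exp\big(-t\,w(A,\C_t^A(B))\big)\qquad\text{for disjoint }A,B .
\end{equation}
The first lemma passes from fixed sets to clusters.

\begin{lemma}\label{lem_holder}
Let $0<s<r$, and let $B$ be a random set that is independent of the clocks. If $\PP[A\nleftrightarrow_sB]\le e^{-F}$ for every fixed $A$ with $|A|\ge k$, then for every $x$
\[
\PP\big[\,|\C_r(x)|\ge k,\ \C_r(x)\cap B=\emptyset\,\big]\le e^{-F(r-s)/r}.
\]
\end{lemma}

\begin{proof}
Call the event $\mathcal E$. Let $X=\C_s(B)$, and on $\mathcal E$ let $\tau=w(\C_r(x),X)$.

Condition on $B$, on the configuration at time $s$, and on all clocks of edges not touching $X$. Then $\mathcal E$ requires that no edge between $\C_r^X(x)$ and $X$ rings in $(s,r]$, and on $\mathcal E$ we have $\C_r(x)=\C_r^X(x)$. Hence $\EE[e^{(r-s)\tau};\mathcal E]\le1$.

Now condition instead on $\C_r(x)=A$. On $\mathcal E$ we have $X=\C_s^A(B)$, so \eqref{mgf} gives
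\[
\EE[e^{-s\tau};\mathcal E]=\sum_{|A|\ge k}\PP[\C_r(x)=A]\,\PP[A\nleftrightarrow_sB]\le e^{-F}.
\]
H\"older's inequality with exponents $r/s$ and $r/(r-s)$ finishes the proof.
\end{proof}

Given disjoint sets $X$ and $W$, put $H=V\setminus(X\cup W)$. For $T\subseteq H$ put $\alpha(T)=w(T,X)$ and $\beta(T)=w(T,W)$. Define
\begin{equation}\label{rho}
\rho_r(X,W)=\EE\sum_T\alpha(T)\beta(T)=\sum_{z\in H}w(z,X)\,\EE\,\beta\big(\C_r^{X\cup W}(z)\big),
\end{equation}
where $T$ runs over the clusters of the graph induced on $H$ at time $r$. This quantity is symmetric in $X$ and $W$ and increasing in $r$.

\begin{lemma}\label{lem_mid}
Assume \eqref{hyp}, with $L$ large in terms of $\eps$. If $X\supseteq B$ and $W$ are disjoint and $|W|\ge k$, then
\[
w(X,W)+\rho_{t+\eta}(X,W)\ge c\eta L^2 .
\]
\end{lemma}

We first show how the proposition follows.

\begin{proof}[Proof of Proposition \ref{prop_square}]
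Let $W$ be disjoint from $B$, with $|W|\ge k$. Put $X_r=\C_r^W(B)$ and $\psi_W(r)=\EE\,w(X_r,W)$. A cluster $T$ of $V\setminus(X_r\cup W)$ joins $X_r$ at rate $w(T,X_r)$, and it then adds $w(T,W)$ to $w(X_r,W)$. Therefore $\psi_W'(r)=\EE\,\rho_r(X_r,W)$.

By Lemma \ref{lem_mid}, $\psi_W+\psi_W'\ge c\eta L^2$ on $[t+\eta,\infty)$. Integrating $(e^r\psi_W)'$ gives $\psi_W(r)\ge c\eta^2L^2$ for $r\ge t+2\eta$.

Let $|A|\ge k$ and $g(r)=\PP[A\nleftrightarrow_rB]$. As long as they are distinct, $\C_r(A)$ and $\C_r(B)$ merge at rate $w(\C_r(A),\C_r(B))$. So for $r\ge t+2\eta$,
\[
-g'(r)=\sum_{W:\,W\cap B=\emptyset}\PP[\C_r(A)=W]\,\psi_W(r)\ge c\eta^2L^2\,g(r).
\]
This gives \eqref{sets}. Lemma \ref{lem_holder} with $s=t+3\eta$ then gives \eqref{clusters}, after decreasing $c_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_mid}]
For $x\in H$ write $T_x=\C_t^{X\cup W}(x)$.

\medskip
{\bf Step 1: each vertex leans towards $X$ or $W$.} By \eqref{com} and \eqref{hyp}, with $\alpha$ and $\beta$ evaluated at $T_x$,
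\begin{gather*}
\eps\le 1-\EE\big[e^{-t(\alpha+\beta)};|T_x|<m\big]\le\PP[\,|T_x|\ge m\,]+t\,\EE\big[\alpha+\beta;|T_x|<m\big],\\
\PP\big[\,|T_x|\ge m,\ \alpha+\beta<L/2t\,\big]\le e^{L/2}\,\EE\big[e^{-t(\alpha+\beta)};|T_x|\ge m\big]\le e^{-L/2}\le\eps/3 .
\end{gather*}
Call $x$ \emph{$X$-deep} if $\PP[\alpha(T_x)\ge L/4t]\ge\eps/6$, and \emph{$X$-shallow} if $t\,\EE[\alpha(T_x);|T_x|<m]\ge\eps/6$. Define \emph{$W$-deep} and \emph{$W$-shallow} in the same way with $\beta$. The two displays show that every $x\in H$ has at least one of these four properties.

An $X$-shallow vertex has $\EE\alpha(T_x)\ge c$, and an $X$-deep vertex has $\EE\alpha(T_x)\ge cL\ge c$. The same holds for $W$ and $\beta$.

\medskip
{\bf Step 2: sprinkling.} Let $\mathcal F$ be a set of edges of $H$, each given one orientation $(x,y)$, such that $\EE\beta(T_y)\ge b$ for all $(x,y)\in\mathcal F$. Let $J$ be $v$-spread, and put $j(T)=\sum_{(x,y)\in\mathcal F,\,x\in T}J(xy)$. We claim that
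\begin{equation}\label{sprinkle}
\rho_{t+\eta}(X,W)\ge\frac{\eta b}{2t}\ \EE\sum_T\alpha(T)\big(1-e^{-tj(T)}\big),
\end{equation}
where $T$ runs over the clusters of $H$ at time $t$. For fixed $T\subseteq H$ define
\[
\gamma_T(r)=\beta(T)+\EE\sum_{T'}\beta(T')\big(1-e^{-r\,w(T,T')}\big),
\]
where $T'$ runs over the clusters of $H\setminus T$ at time $t$. Given that $T$ is a cluster at time $t$, the cluster of $H$ containing it at time $t+\eta$ has expected $\beta$-value at least $\gamma_T(\eta)$. By \eqref{rho}, $\rho_{t+\eta}\ge\EE\sum_T\alpha(T)\gamma_T(\eta)$. Since $\gamma_T$ is concave and nonnegative, $\gamma_T(\eta)\ge\frac{\eta}{2t}\gamma_T(2t)$.

Now $\gamma_T(2t)$ is the expected $\beta$-value of the set reached from $T$ in $H$ when we add to the time-$t$ configuration an independent copy of it on the edges touching $T$. With probability at least $1-e^{-tj(T)}$, the copy contains an edge $(x,y)\in\mathcal F$ with $x\in T$. The set reached then contains $T_y$, which is independent of the copy. So $\gamma_T(2t)\ge b(1-e^{-tj(T)})$, and \eqref{sprinkle} follows. The same bound holds with $X$ and $W$ exchanged.

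\medskip
{\bf Step 3: the interface.} Let $S$ consist of $X$ and all $X$-deep and $X$-shallow vertices. Then $k\le|S|\le n-k$, and every vertex of $H\setminus S$ is $W$-deep or $W$-shallow. Put $\mu=m/v\ge 1$. By \eqref{hyp} there is a $v$-spread $J$ giving $\partial S$ weight at least $\mu L^2$. Each edge $(x,y)$ with $x\in S$ and $y\notin S$ belongs to one of the six classes below, so some class $\mathcal F$ has $J$-weight $J(\mathcal F)\ge\mu L^2/6$.

\emph{Class 1: $x\in X$, $y\in W$.} Then $w(X,W)\ge J(\mathcal F)$, because $J\le1/d$.

\emph{Classes 2 and 3: $x\in X$, $y\in H$, or $x\in H$, $y\in W$.} In the first case $\rho_t=\sum_yw(y,X)\EE\beta(T_y)\ge cJ(\mathcal F)$. The second case is symmetric.

\emph{Classes 4 and 5: $x,y\in H$, and $x$ is $X$-shallow or $y$ is $W$-shallow.} By symmetry consider the first case. If $|T|<m$ then $j(T)\le\mu$, so $1-e^{-tj(T)}\ge c\,j(T)/\mu$. Hence \eqref{sprinkle} with $b=c$ gives
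\[
\rho_{t+\eta}\ge\frac{c\eta}{\mu}\sum_{(x,y)\in\mathcal F}J(xy)\,\EE\big[\alpha(T_x);|T_x|<m\big]\ge\frac{c\eta}{\mu}J(\mathcal F).
\]

\emph{Class 6: $x$ is $X$-deep and $y$ is $W$-deep.} Let $Z$ be the sum of $j(T)$ over the clusters with $\alpha(T)\ge L/4t$. Then $0\le Z\le J(\mathcal F)$ and $\EE Z\ge\eps J(\mathcal F)/6$. The function $z\mapsto1-e^{-tz}$ is subadditive and concave, so \eqref{sprinkle} with $b=cL$ gives
\[
\rho_{t+\eta}\ge c\eta L^2\,\EE\big[1-e^{-tZ}\big]\ge c\eta L^2\cdot\frac\eps6\big(1-e^{-tJ(\mathcal F)}\big).
\]

In every case $w(X,W)+\rho_{t+\eta}\ge c\eta L^2$.
\end{proof}

\section{Proof of Theorem \ref{thm_second}}\label{sec_second}

We first check the isoperimetric hypothesis of Proposition \ref{prop_square}. Iterating the proposition then yields one set that all large clusters meet, together with a gap in the cluster sizes. Finally we thin this set away.

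From now on
\[
\ell=\log n,\qquad t_0=t-\eps,\qquad q=\exp\big((\log\ell)^{C_0}\big),\qquad M=vq .
\]
Note that $M^2\le n^{1-\eps}$. Comparison with a branching process gives $\EE|\C_s(x)|\le1/(1-s)$ for $s<1$, so
\begin{equation}\label{t0}
t_0\ge1-1/(\eps M)\ge1/2 .
\end{equation}
Let $Y_{s,k}$ be the number of vertices in clusters of size at least $k$ at time $s\le t$. One edge changes $Y_{s,k}$ by at most $2k$, and the expected number of open edges is at most $tn/2$. Freedman's inequality \cite{Fre} for the edge-exposure martingale therefore gives
\begin{equation}\label{freedman}
\PP\big[\,|Y_{s,k}-\EE Y_{s,k}|\ge\lambda\,\big]\le2\exp\Big(-\frac{c\lambda^2}{nk^2+k\lambda}\Big).
\end{equation}

\begin{lemma}\label{lem_iso}
There is $a=a(\eps)\in(0,\eps]$ such that $\Phi_v(v\kappa)\ge a\min\{\kappa^a,\exp(\ell^a)\}$ for all $\kappa\ge1$.
\end{lemma}

Put $b=2/a$. By Lemma \ref{lem_iso} and the hypothesis of the theorem, the first and third conditions in \eqref{hyp} hold at all times in $[t_0,t]$ whenever
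\begin{equation}\label{range}
m=v\mu,\qquad k=v\mu^b,\qquad \ell^{20}\le\mu\le q,\qquad L\le\ell^9 .
\end{equation}

\begin{lemma}\label{lem_gap}
If $C_0$ is large, there are a set $B_0$ and a number $\mu\ge\ell^{20}$, with $\mu^b\le q$, such that $m=v\mu$ and $k=v\mu^b$ satisfy
\[
u_r(B_0,m)\le e^{-\ell^6}\quad\text{and}\quad\PP\big[\,m\le|\C_r(x)|<2k\,\big]\le2e^{-\ell^6}\qquad\text{for all }r\in[t_0+\eps/4,\,t].
\]
\end{lemma}

\begin{lemma}\label{lem_thin}
With $k$ as in Lemma \ref{lem_gap}, every set $A$ with $|A|\ge k$ satisfies $u_t(A,k)\le e^{-\ell^9}$.
\end{lemma}

These lemmas are proved in the three subsections below. They imply the theorem as follows.

\begin{proof}[Proof of Theorem \ref{thm_second}]
Condition on $\C_{t_0}(y)=A$, where $|A|\ge k$, and let $x\notin A$. Write $T=\C_t^A(x)$. The conditional probability that $\C_t(x)$ has at least $k$ vertices and avoids $A$ is
\[
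\EE\big[e^{-\eps w(T,A)};|T|\ge k\big]\le\EE\big[e^{-t\,w(T,A)};|T|\ge k\big]^{\eps/t}\le u_t(A,k)^{\eps/t},
\]
by Jensen's inequality and \eqref{com}. So, outside an event of probability $n^2\exp(-\eps^2\ell^9)$, every time-$t$ cluster of size at least $k$ contains every time-$t_0$ cluster of size at least $k$. We have $\EE Y_{t_0,k}\ge\eps n$, so by \eqref{freedman} the latter clusters cover at least $\eps n/2$ vertices, except with probability $2\exp(-cn^\eps)$. When both statements hold, $|\K_1|\ge\eps n/2$ and $|\K_2|<k\le M$.
\end{proof}

\subsection{Proof of Lemma \ref{lem_iso}}

Under (G2) take $J\equiv1/d$. So assume (G1). Let $\Delta$ be the diameter, and let $g(r)$ be the size of an open ball of integer radius $r$, so that $g(2)=d+1$. Define $\gamma>0$ by $7^{1+\gamma}=8$. We first show that
\begin{equation}\label{growth}
g(r)\ge cr\min\{dr^\gamma,\ n/\Delta\},\qquad 2\le r\le\Delta+1 .
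\end{equation}
The argument is a variant of one in \cite{BFT}.

Call $r\le\Delta/100$ \emph{thin} if, for every geodesic of length $12r$, all vertices within distance $6r$ of its midpoint are at distance less than $2r$ from the geodesic. Suppose $r\le\Delta/100$ is not thin. Then seven equally spaced points of some geodesic, and one further vertex, are centres of disjoint open $r$-balls inside an open $7r$-ball. Hence $g(7r)\ge8g(r)$.

Let $r_0$ be the first of the numbers $2\cdot7^j$, $j\ge0$, that is thin or exceeds $\Delta/100$. Then $g(r)\ge cdr^{1+\gamma}$ for $2\le r\le100r_0$. This proves \eqref{growth} if $r_0>\Delta/100$.

Suppose that $r_0$ is thin, and take a geodesic of length $\Delta$ with a middle vertex $o$. By induction on the distance from $o$, every vertex within distance $\Delta/4$ of $o$ is at distance less than $2r_0$ from this geodesic. So the ball of radius $\Delta/4$ is covered by $C\Delta/r_0$ open balls of radius $3r_0$, and also by $C$ balls of radius $\lfloor\Delta/8\rfloor$. Iterating the second covering a bounded number of times, using transitivity, covers $V$ by $C$ balls of radius $\lfloor\Delta/8\rfloor$. Therefore $n\le C\Delta\,g(3r_0)/r_0$. For $100r_0\le r\le\Delta+1$, placing disjoint balls along a geodesic gives $g(r)\ge c(r/r_0)g(3r_0)\ge crn/\Delta$. This proves \eqref{growth}.

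Next we use the averaging argument of \cite{CSC}. Let $|S|=d\kappa\le n/2$ with $\kappa\ge1$, and let $R$ be minimal with $g(R)\ge2|S|$. From each vertex $x$, draw a uniformly random geodesic to a uniformly random point of the open $R$-ball around $x$. Let $\phi(e)$ be the expected number of these paths that use $e$.

The function $\phi$ is invariant under automorphisms and has total mass at most $nR$. So its sum over the edges at any vertex is at most $2R$, and $J=\phi/(2Rd)$ is $d$-spread. A path started in $S$ ends outside $S$ with probability at least $1/2$, so $\partial S$ has $J$-weight at least $\kappa/4R$.

If $R\le2\sqrt\kappa$, this weight is at least $\sqrt\kappa/8$. Otherwise \eqref{growth} and $g(R-1)<2d\kappa$ give $\kappa/R\ge c\min\{\kappa^{\gamma/2},n/(d\Delta)\}$. Applying this to the smaller of $S$ and $V\setminus S$ proves the lemma. \qed

\subsection{Proof of Lemma \ref{lem_gap}}

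Let $\eta_j=2^{-j}\eps/32$ and $L_j=L_0^{(3/2)^j}$ for $j\ge0$. Choose the constant $L_0\ge1/c_0$ so large that $c_0\eta_j^4L_j^2\ge L_{j+1}$ for all $j$. Let $N$ be the first index with $L_N\ge\ell^6$, so that $L_N\le\ell^9$. Put $R=b^{N+2}$. Since $N\le C\log\log\ell$, we have $R\le(\log\ell)^C$.

Let $I=\lceil2e^{L_0}\rceil$, and choose $C_0$ so that $\ell^{20R^I}\le q$. By the pigeonhole principle there is $\lambda=\ell^{20R^i}$, with $0\le i<I$, such that
\[
\PP\big[\,v\lambda\le|\C_{t_0}(x)|<v\lambda^R\,\big]\le e^{-L_0}/2 .
\]
By transitivity this holds for every $x$.

Put each vertex in $B_0$ independently with probability $3\ell/(v\lambda^R)$. A fixed set of size at least $v\lambda^R$ is missed with probability at most $n^{-3}$. By Markov's inequality, some outcome has $u_{t_0}(B_0,v\lambda^R)\le1/n$ and $|B_0|\le6\ell n/(v\lambda^R)$. Fix it, and add vertices until $|B_0|=\lceil6\ell n/(v\lambda^R)\rceil$. Then $|B_0|\ge n/M\ge M$ and $u_{t_0}(B_0,v\lambda)\le e^{-L_0}$.

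Now apply \eqref{clusters} $N$ times. In step $j=0,\dots,N-1$ we use $\eta_j$, $L_j$ and the scale $\lambda^{b^j}$ in \eqref{range}. The total time spent is at most $\sum_j4\eta_j=\eps/4$. With $\mu=\lambda^{b^N}$, this proves the first assertion.

For the second, let $\pi$ be a uniformly random automorphism of $G$, independent of the clocks. Every value of $\pi B_0$ satisfies the first assertion. A fixed set with fewer than $2k$ vertices meets $\pi B_0$ with probability at most $2k|B_0|/n\le14\ell\mu^b/\lambda^R\le1/2$. Hence
\[
\tfrac12\,\PP\big[\,m\le|\C_r(x)|<2k\,\big]\le\PP\big[\,|\C_r(x)|\ge m,\ \C_r(x)\cap\pi B_0=\emptyset\,\big]\le e^{-\ell^6}. \qquad\qed
\]

\subsection{Proof of Lemma \ref{lem_thin}}

Let $\eta=\eps/(32\ell)$ and $s_j=t_0+\eps/4+4j\eta$. We construct sets $B_j$, for $j\le2\ell$, with
\begin{equation}\label{inv}
|B_j|\le2^{-j}n\qquad\text{and}\qquad u_{s_j}(A\cup B_j,m)\le e^{-\ell^5}.
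\end{equation}
Lemma \ref{lem_gap} provides $B_0$. Given $B_j$, put $U=A\cup B_j$ and $s=s_j+3\eta$. By \eqref{sets},
\begin{equation}\label{before}
\PP[\,W\nleftrightarrow_sU\,]\le\exp(-c\ell^7)\qquad\text{whenever }|W|\ge k .
\end{equation}
Let $B'$ keep each point of $B_j$ independently with probability $1/4$, and put $U'=A\cup B'$. We claim that, averaging also over $B'$,
\begin{equation}\label{after}
\PP[\,W\nleftrightarrow_sU'\,]\le\exp(-c\ell^7)\qquad\text{whenever }|W|\ge2k .
\end{equation}

If $|W\cap U|\ge k$, then $U'$ misses $W$ with probability at most $(3/4)^k$, which suffices. Otherwise let $W'=W\setminus U$ and $T=\C_s^U(W')$, so that $|W'|\ge k$. On the event in \eqref{after}, no edge between $T$ and $U'$ is open. Since $w(T,z)\le1$ for each vertex $z$, the probability of this is at most
\[
\EE\prod_{z\in U}\Big(1-\tfrac14\big(1-e^{-s\,w(T,z)}\big)\Big)\le\EE\,e^{-cs\,w(T,U)}\le\PP[\,W'\nleftrightarrow_sU\,]^c ,
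\]
where the last step uses Jensen's inequality and \eqref{mgf}. So \eqref{after} follows from \eqref{before}.

By Lemma \ref{lem_holder} and \eqref{after}, for each $x$ the cluster $\C_{s_{j+1}}(x)$ has size at least $2k$ and avoids $U'$ with probability at most $\exp(-c\ell^6)$. By Markov's inequality, some outcome $B_{j+1}$ of $B'$ satisfies both
\[
|B_{j+1}|\le|B_j|/2\qquad\text{and}\qquad u_{s_{j+1}}(A\cup B_{j+1},2k)\le4n\exp(-c\ell^6).
\]
The second assertion of Lemma \ref{lem_gap} lowers the threshold from $2k$ to $m$ at a cost of $2e^{-\ell^6}$. This gives \eqref{inv} for $j+1$.

For $j=\lfloor2\ell\rfloor$ the set $B_j$ is empty and $s_j\le t_0+\eps/2$. One more application of \eqref{clusters}, with $\eps/8$ in place of $\eta$, gives $u_t(A,k)\le\exp(-c\ell^{10})$. \qed

\section{Proof of Theorem \ref{thm_clt}}\label{sec_clt}

We apply the Malliavin--Stein method to $Y=Y_{t,3M}$, which equals $|\K_1|$ with overwhelming probability by Theorem \ref{thm_second}. To reach the exponent $1/2$ we need two further facts. Small clusters have few edges to other large clusters (Lemma \ref{lem_touch}), and the variance is at least of the order of the sum of their squared sizes (Lemma \ref{lem_var}).

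Put $h=q^3$. Let $m_0=\ell^3$ if $v\ge\ell^4$, and $m_0=M$ otherwise. In both cases $m_0\le\min\{h,M\}$. Call a cluster \emph{tiny} if it has fewer than $m_0$ vertices, and let $\mathcal L$ be the union of the clusters at time $t$ that are not tiny. Let $\mathcal G$ be the event that $|\K_1|\ge\eps n/2$, $|\K_2|<M$, and
\begin{equation}\label{touch}
w(T,\mathcal L\setminus T)\le h\qquad\text{for every cluster }T\ne\K_1 .
\end{equation}

\begin{lemma}\label{lem_touch}
$\PP[\mathcal G^c]\le2e^{-\ell^2}$.
\end{lemma}

\begin{lemma}\label{lem_var}
Let $\Sigma=\sum_T|T|^2$, summed over the clusters at time $t$ with $|T|<3M$. Then $\sigma^2:=\Var Y\ge\eps\,\EE\Sigma\ge cn$.
\end{lemma}

We postpone the proofs of both lemmas to the end of the section.

\begin{proof}[Proof of Theorem \ref{thm_clt}]
By Lemmas \ref{lem_touch} and \ref{lem_var}, $\EE(Y-|\K_1|)^2\le2n^2e^{-\ell^2}$ is negligible, so it suffices to treat $Y$. All variables below are bounded by powers of $n$, so $\mathcal G^c$ contributes $o(1)$ to their expectations.

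\medskip
{\bf The Stein bound.} Let $\omega$ be the Poisson process of rings in $E\times[0,t]$. It has intensity $\nu=t/d$ on each edge. Write
\[
D_e=Y(\omega+e)-Y(\omega),\qquad D_{ef}=D_e(\omega+f)-D_e(\omega),
\]
where $\omega+e$ has one more ring on $e$. Then $0\le D_e\le6M$. For $u\in[0,1]$, obtain $\omega'$ by keeping each point of $\omega$ with probability $u$ and adding an independent Poisson process with $1-u$ times the intensity. Primes denote evaluation at $\omega'$. Put
\[
\Gamma_u=\nu\sum_eD_eD_e',\qquad \Gamma=\int_0^1\EE[\Gamma_u\mid\omega]\,du .
\]
By Mehler's formula \cite[Section 3]{LPS}, $\Gamma=\langle DY,-DL^{-1}Y\rangle$, where $L$ is the Ornstein--Uhlenbeck generator, and $\EE\Gamma=\sigma^2$. Theorem 3.1 of \cite{PSTU} states that
\[
d_W\Big(\frac{Y-\EE Y}{\sigma},\mathcal N\Big)\le\frac{\EE|\Gamma-\sigma^2|}{\sigma^2}+\frac{\nu}{\sigma^3}\sum_e\EE\big[D_e^2\,|D_eL^{-1}Y|\big].
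\]
All $D_e$ are nonnegative, so the last term is at most $6M\,\EE\Gamma/\sigma^3$. Thus
\begin{equation}\label{stein}
d_W\Big(\frac{Y-\EE Y}{\sigma},\mathcal N\Big)\le\frac{\sup_u\sqrt{\Var\Gamma_u}}{\sigma^2}+\frac{6M}{\sigma}.
\end{equation}

The pair $(\omega,\omega')$ is built from three independent Poisson processes: the points of both, of $\omega$ only, and of $\omega'$ only. Adding a point on $f$ to one of them changes $\Gamma_u$ by at most $\nu\sum_e(|D_{ef}|D_e'+D_e|D'_{ef}|+|D_{ef}D'_{ef}|)$. The Poincar\'e inequality \cite[Theorem 18.7]{LP}, the Cauchy--Schwarz inequality and the symmetry between $\omega$ and $\omega'$ give
\begin{equation}\label{poincare}
\Var\Gamma_u\le C\,\EE\Big[\nu\sum_f\Big(\nu\sum_e|D_{ef}|D_e'\Big)^2+\nu\sum_f\Big(\nu\sum_eD_{ef}^2\Big)^2\Big].
\end{equation}

\medskip
{\bf The differences.} Work on $\mathcal G$, and let $T,T'$ denote distinct clusters other than $\K_1$. Two extra edges cannot create a cluster of size $3M$ away from $\K_1$. Hence $D_e=|T|$ if $e$ joins $T$ to $\K_1$, and $D_e=0$ otherwise. Similarly,
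\begin{itemize}
\item $D_{ef}=-|T|$ if both $e$ and $f$ join $T$ to $\K_1$;
\item $D_{ef}=|T'|$ if one of them joins $T$ to $\K_1$ and the other joins $T$ to $T'$;
\item $D_{ef}=0$ in all other cases.
\end{itemize}
Splitting into tiny and other $T'$, and using \eqref{touch}, we get $\sum_{T'}w(T,T')|T'|\le|T|m_0+Mh\le2Mh$. Therefore
\begin{equation}\label{rows}
\max_f\ \nu\sum_e|D_{ef}|\le CMh,\qquad\nu\sum_eD_e^2=t\sum_T|T|^2w(T,\K_1)\le Ch\Sigma .
\end{equation}
We also have
\begin{equation}\label{double}
\nu^2\sum_{e,f}D_{ef}^2=t^2\sum_T|T|^2w(T,\K_1)^2+2t^2\sum_{T'}|T'|^2\sum_Tw(T,T')\,w(T,\K_1).
\end{equation}
By \eqref{touch}, the first sum, and the terms of the second in which $T$ is not tiny, contribute at most $Ch^2\Sigma$.

For tiny $T$, write $t\,w(T,\K_1)$ as a sum of $\nu$ over the edges $f$ that join $T$ to $\K_1$. The Mecke formula \cite[Theorem 4.1]{LP} turns the expectation of this sum into that of a sum over open edges $f$. Such an edge is a bridge of $\K_1$ that cuts off a piece $T$ with fewer than $m_0$ vertices. The pieces of this kind containing a given vertex are nested, since $|\K_1|>2m_0$, so there are at most $m_0$ of them. The terms with tiny $T$ therefore have expectation at most $Cm_0\,\EE\sum_{T'}|T'|^2w(T',\K_1)$. Altogether,
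\begin{equation}\label{second}
\EE\Big[\nu^2\sum_{e,f}D_{ef}^2\Big]\le Ch^2\,\EE\Sigma .
\end{equation}

\medskip
{\bf Conclusion.} When $\omega$ and $\omega'$ are both in $\mathcal G$, the Cauchy--Schwarz inequality and \eqref{rows} give
\[
\nu\sum_f\Big(\nu\sum_e|D_{ef}|D_e'\Big)^2\le CMh\cdot\nu^2\sum_{e,f}|D_{ef}|(D_e')^2\le CM^2h^3\,\Sigma'.
\]
Also $\nu\sum_eD_{ef}^2\le CM^2h$ for every $f$, so by \eqref{second} the second term in \eqref{poincare} is at most $CM^2h^3\,\EE\Sigma$. By Lemma \ref{lem_var}, $\Var\Gamma_u\le CM^2h^3\sigma^2$. The right-hand side of \eqref{stein} is then at most $CMh^{3/2}/\sigma\le Cvq^6/\sqrt n$, as required.
\end{proof}

\subsection{Proof of Lemma \ref{lem_touch}}

By Theorem \ref{thm_second} it suffices to show that \eqref{touch} fails for some cluster of size less than $M$ with probability at most $e^{-\ell^2}$. If $v<\ell^4$ this is trivial, because $w(T,V\setminus T)\le|T|<M\le h$. So let $v=d\ge\ell^4$ and $m_0=\ell^3$. Put $s=t-1/m_0$. By \eqref{t0}, $s\ge1+\eps/2$.

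First, clusters at time $s$ are tiny or of order $d$ at least. Explore $\C_s(x)$ one vertex at a time, testing the edges to undiscovered vertices. If $|\C_s(x)|=j\le\eps d/8$, then at least $j(1-\eps/8)d$ edges are tested and only $j-1$ of them are open. That many tests have at least $(1+\eps/4)j$ successes on average, so this has probability at most $e^{-cj}$. Hence, outside an event of probability $Cne^{-c\ell^3}$, every cluster at time $s$ is tiny or has more than $\eps d/8$ vertices.

Condition on such a configuration, and let $\mathcal L_s$ be the union of its clusters that are not tiny. Explore $\C_t(x)$, starting from $\C_s(x)$, by testing one outgoing edge at a time for a ring in $(s,t]$ and adding a whole time-$s$ cluster after each success. A test of an edge leading to $\mathcal L_s$ succeeds with probability at least $1/(2m_0d)$, and a success adds more than $\eps d/8$ vertices. So if $|\C_t(x)|<M$, at most $8q/\eps$ of these tests succeed. Every edge between $\C_t(x)$ and $\mathcal L_s\setminus\C_t(x)$ is tested. Since $h/(40m_0)\ge q^2$, Chernoff's bound gives
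\begin{equation}\label{touch_s}
\PP\big[\,|\C_t(x)|<M,\ w(\C_t(x),\mathcal L_s\setminus\C_t(x))\ge h/20\,\big]\le Cne^{-c\ell^3}.
\end{equation}

Finally, condition on the set of open edges at time $t$. Each of them is open at time $s$ independently, with probability at least $s/t\ge1-1/m_0$. A vertex of $\mathcal L$ lies in an open tree with $\lceil m_0\rceil$ vertices, so it lies in $\mathcal L_s$ with probability at least $1/10$. For a cluster $T$, the variable $w(T,\mathcal L_s\setminus T)$ is thus at most $w(T,\mathcal L\setminus T)$ and has conditional mean at least a tenth of that. If $w(T,\mathcal L\setminus T)>h$, it follows that $w(T,\mathcal L_s\setminus T)\ge h/20$ with conditional probability at least $1/20$. Now \eqref{touch_s} and a union bound over $x$ finish the proof. \qed

\subsection{Proof of Lemma \ref{lem_var}}

Let $I_x$ be the indicator of $|\C_t(x)|<3M$, so that $n-Y=\sum_xI_x$. By \eqref{super}, $\EE I_x\le1-\eps$. Condition on $\C_t(x)=S$, where $|S|<3M$. For $y\in S$ we have $I_y=1$. For $y\notin S$, the conditional probability that $I_y=1$ is $\PP[\,|\C_t^S(y)|<3M\,]\ge\EE I_y$. Hence $\sum_y\operatorname{Cov}(I_x,I_y)\ge\eps\,\EE[\,|\C_t(x)|\,I_x\,]$, and summing over $x$ gives $\sigma^2\ge\eps\,\EE\Sigma$. Isolated vertices give $\EE\Sigma\ge ne^{-t}$. \qed

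\section{Proof of Proposition \ref{prop_sharp}}\label{sec_sharp}

Let $N=2^r$ and $m=\lceil N^{1+\delta}\rceil$, and let $G$ be the Cartesian product of the complete graph $K_m$ with the hypercube $\{0,1\}^r$. Then $n=mN$, the diameter is $r+1$, and $d=m-1+r\le n^{1/2+\delta}$ for large $r$. Call the $N$ copies of $K_m$ \emph{blocks}. The \emph{core} of a block is its largest cluster when only edges inside the block are used. Let $y=y(t)$ be the expected size of a core.

By the theorem of Erd\H{o}s and R\'enyi, $y(t)/m$ tends to the survival probability $\theta(t)$ of a Poisson$(t)$ branching process. Choose $t=t_r$ so that $ty^2/(md)=\log2$. Then $t_r\to t_*$, where $t_*>1$ solves $t\theta(t)^2=\log2$. Since $m\gg\sqrt n$, condition \eqref{super} holds for any small enough fixed $\eps$.

Apply Theorem \ref{thm_second} and \eqref{freedman} to $K_m$. With probability $1-O(m^{-10})$, a core has size within $m^{1/2+o(1)}$ of $y$, and the other clusters of its block have size at most $m^{o(1)}$. With high probability this holds for all blocks.

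Identify each block with $\{1,\dots,m\}$. Given their sizes, the cores are independent uniform subsets, so with high probability any two of them share $y^2/m+O(m^{2/3})$ labels. Given the configurations inside the blocks, the cores of adjacent blocks are then joined by an open edge independently, with probability
\[
1-\exp\big(-ty^2/(md)+O(m^{-1/3})\big)=\tfrac12+o(1/r).
\]
For percolation on $\{0,1\}^r$ with edge probability $\frac12+o(1/r)$, with high probability all vertices outside the largest component are isolated, and their number $Z$ converges in law to Poisson$(1)$; see \cite{ES} and \cite[Chapter 14]{Bol}. By monotonicity of the size of the largest component, the same limit holds for the number of cores left out in our graph of cores.

The other clusters of the blocks do not matter. The expected number of them that meet two open edges between blocks is at most $nm^{o(1)}(tr/d)^2=o(1)$, so with high probability they create no further connections. There are $O_{\PP}(Nr)$ open edges between blocks, so they add at most $Nr\,m^{o(1)}=o(m)$ vertices to the cores. Finally, the total size of the cores has mean $Ny$ and variance at most $Nm^{1+o(1)}=o(m^2)$. Therefore
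\[
|\K_1|=Ny-yZ+o_{\PP}(m),
\]
and the proposition holds with $a_n=Ny$ and $b_n=y$. \qed

\end{document}
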